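\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{iexample}[itheorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monodromy and rationality over non-closed fields]{Monodromy of Landau--Ginzburg models and rationality over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Przyjalkowski showed that rationality of a general complex Fano threefold can be read from the monodromy of its mirror. We extend this to every smooth Fano threefold over every field $k$ of characteristic zero, taking the parameter of the mirror in the Picard group over~$k$. Outside four families of products, unipotent monodromy at the reducible fibers is equivalent to rationality over a regular extension of~$k$. In all $105$ families, unipotency together with explicit arithmetic conditions is equivalent to rationality over~$k$ itself.
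\end{abstract}

\maketitle

\section{Introduction}

The mirror of a smooth complex Fano threefold $X$ is a pencil of K3 surfaces $w\colon Y\to\CC$, its Landau--Ginzburg model. It depends on a class $D\in\Pic(X)\otimes\CC$, and the model with $D=0$ is called \emph{anticanonical}. We call a model \emph{unipotent} if the monodromy on $H^2$ around each of its reducible fibers is unipotent. The following theorem was found by Katzarkov and Przyjalkowski in Picard rank one, and by Lee and Przyjalkowski in general.

\begin{itheorem}[\cite{LP}]\label{thm:LP}
A general member of a family of smooth complex Fano threefolds is rational if and only if its Landau--Ginzburg model with general parameter $D$ is unipotent.
\end{itheorem}

For special $D$ the equivalence can fail. For instance, the anticanonical model of the rational family 2-12 is not unipotent \cite{LP}. (Families are numbered as in \cite{LP}.) We show that such failures have an exact meaning: they record irrationality over non-closed fields.

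Let $k$ be any field of characteristic zero and let $X$ be a smooth Fano threefold over~$k$. Let $G$ be the image of the absolute Galois group of $k$ in $\operatorname{Aut}\Pic(X_{\bar k})$. A \emph{generic Landau--Ginzburg model of $X$ over $k$} is the model of the family of $X_{\bar k}$ whose parameter is a general small element of
\[
\Pic(X)\otimes\CC=\big(\Pic(X_{\bar k})\otimes\CC\big)^G .
\]
It is still a complex variety. It does not change under \emph{regular} extensions of $k$, that is, those in which $k$ is algebraically closed. So the most it can detect is rationality over such an extension. Our first result is that it does.

\begin{itheorem}\label{thm:A}
Let $X$ be a smooth Fano threefold over $k$ that is not in the families \textup{7-1, 8-1, 9-1, 10-1}. Then $X$ becomes rational over some regular extension of $k$ if and only if its generic Landau--Ginzburg model over $k$ is unipotent.
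\end{itheorem}

The excluded threefolds are products of a conic and a del Pezzo surface of degree at most~$4$. Their models have no reducible fibers, and the next theorem shows that they have to be excluded. It covers all families and decides rationality over $k$ itself.

\begin{itheorem}\label{thm:B}
A smooth Fano threefold $X$ over $k$ is $k$-rational if and only if its generic Landau--Ginzburg model over $k$ is unipotent, $X(k)\neq\varnothing$, and, in the following thirteen families, the indicated condition holds.
\begin{enumerate}
\item \textup{1-8, 1-9, 1-14:} the Hilbert scheme of twisted cubics, conics, lines on $X$, respectively, has a $k$-point.
\item \textup{2-10, 2-16:} the threefold of type \textup{1-14} to which $X$ contracts satisfies~\textup{(1)}.
\item \textup{2-18, 3-2, 3-4:} the quadric fibration of $X$ has a section over~$k$.
\item \textup{4-2}, when $G$ interchanges the two exceptional quadrics\textup{:} one of the two quadric fibrations of $X$ has a section over~$k$.
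\item \textup{7-1, 8-1, 9-1, 10-1:} the del Pezzo factor of $X$ is $k$-rational.
\end{enumerate}
\end{itheorem}

The quadric fibrations are described in Subsection~\ref{ss:galois}. For $k=\CC$ conditions (1)--(5) are automatic, and we get Theorem~\ref{thm:LP} without the generality assumption on~$X$.

\begin{iexample}
Let $X$ be a form of a smooth divisor of type $(1,1,1,1)$ in $(\PP^1)^4$. Its model has a reducible fiber over $0$ and further critical values $(\sqrt{a_1}\pm\sqrt{a_2}\pm\sqrt{a_3}\pm\sqrt{a_4})^2$. The parameters $a_i$ are constant on the $G$-orbits of the four factors. Some of these values are forced to vanish exactly when $G$ fixes no factor. Accordingly, $X$ is $k$-rational if and only if $X(k)\ne\varnothing$ and $G$ fixes a factor.
\end{iexample}

\begin{icorollary}\label{cor:group}
Let a finite group $\Gamma$ act on a smooth complex Fano threefold $X$. If the action is birational to an action on $\PP^3$, then the Landau--Ginzburg model with general small $\Gamma$-invariant parameter is unipotent.
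\end{icorollary}

Much is known about rationality over $k$ when $\Pic(X)\cong\ZZ$. We use the criteria of Kuznetsov and Prokhorov \cite{KP1,KP2}, which build on work of Hassett--Tschinkel and Benoist--Wittenberg \cite{BW1,BW2}. The case left open in \cite{KP2}, family 4-1 with transitive $G$, was treated by means of atoms in \cite{KKPY}. Family 2-18 was studied in \cite{FJSVV}, and a sufficient condition for rationality of real Fano threefolds was given in \cite{FM}. Over $\CC$, irrationality of all smooth ordinary members of 1-5 was obtained in \cite{CCKKM} from the quantum connection.

The remaining irrationality statements come from one obstruction, Theorem~\ref{thm:real}, which uses neither intermediate Jacobians nor atoms. If $X$ is rational, then some iterated blow-up of $X$ has exactly one rational curve of a certain degree through two points. We imitate these blow-ups symplectically on a real deformation of $X$. If the real locus of that deformation is disconnected, then the same count is even.

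\medskip
Section~\ref{s:LG} determines which generic models over $k$ are unipotent. Section~\ref{s:real} establishes the obstruction. Section~\ref{s:proof} proves Theorems~\ref{thm:A} and~\ref{thm:B}, treating first the rational and then the non-rational cases. The contractions that we use are tabulated in Section~\ref{s:table}.

\section{Landau--Ginzburg models with invariant parameters}\label{s:LG}

\subsection{Two tests for unipotency}

We use the standard parameterized models of \cite[\S2]{LP} and \cite{DHKOP}. Such a model $(Y,w)$ is a fiberwise compactification of a Laurent polynomial $f(x,y,z)$ given by Givental's construction. We consider $f$ up to mutations and additive constants. The threefold $Y$ is smooth, and
\[
\Omega=\frac{dx\wedge dy\wedge dz}{xyz}
\]
extends to a nowhere vanishing form on it. Resolving the base locus of the pencil produces sections of $w$. Hence a non-reduced fiber is reducible.

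Let $F$ be a smooth fiber, let $\rho$ be the rank of $\Pic(X_{\bar k})$, and let $\rho_\lambda$ be the number of components of $w^{-1}(\lambda)$. For all small $D$ we have
\begin{equation}\label{eq:ranks}
\dim H^3(Y,F)=2\rho+2,\qquad
\sum_\lambda(\rho_\lambda-1)=\dim H^4(Y,F)=h^{1,2}(X).
\end{equation}
For $D=0$ this is the mirror symmetry of Hodge numbers \cite{Ha,ChP}. It persists because the tame compactifications vary in a smooth family \cite{DHKOP}.

For a divisorial valuation $v$ of $\CC(x,y,z)$ put $A(v)=1+\operatorname{ord}_v\Omega$.

\begin{lemma}\label{lem:nonunip}
The monodromy around $w^{-1}(0)$ is not unipotent in either of the following cases.
\begin{enumerate}
\item There is a divisorial valuation $v$ with $0<A(v)<v(w)$.
\item Near some point, $w=gh$, where $\{g=0\}$ and $\{h=0\}$ are smooth surfaces whose intersection curve has a node at this point.
\end{enumerate}
\end{lemma}

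\begin{proof}
(1) Since $w$ is proper, $v$ has a center on $w^{-1}(0)$. So the log canonical threshold $c_0$ of this fiber satisfies $0<c_0<1$. Put $I(t)=\int_{w=t}|\Omega/dw|^2$. By Fubini's theorem, $c_0$ is the supremum of those $c$ for which $|t|^{-2c}I(t)$ is integrable near~$0$. If the monodromy were unipotent, the nilpotent orbit theorem would give $I(t)\asymp|t|^{2m}\big|\log|t|\big|^j$ with $m\in\ZZ$. Then $c_0=m+1$ would be an integer.

(2) By the Morse lemma with a parameter, $w=p(p+uv)$ in suitable local coordinates. The Milnor fiber $\{uv=p^{-1}-p\}$ has Euler characteristic $2$, and its monodromy is the free involution $(p,u,v)\mapsto(-p,-u,v)$. So $-1$ is an eigenvalue of the local monodromy. At all nearby points the fiber is reduced with normal crossings. Thus the $(-1)$-part of the complex of nearby cycles has a non-zero direct summand supported at our point. Hence $-1$ is an eigenvalue on $H^*(F)$, necessarily on $H^2(F)$.
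\end{proof}

\begin{lemma}\label{lem:unip}
Suppose that $f=gh$ has $2\rho$ isolated critical points outside $\{f=0\}$, counted with multiplicity. Suppose that $\{g=0\}$ and $\{h=0\}$ meet transversally in the torus along a curve $C$, and that the residue of $\Omega/gh$ on $C$ is not exact. Then the monodromy $T$ around $w^{-1}(0)$ is unipotent.
\end{lemma}

\begin{proof}
The group $H^3(Y,F)$ is the direct sum of the groups $H^3(w^{-1}(\Delta_\lambda),F)$, where $\Delta_\lambda$ are small discs around the critical values. Each isolated critical point contributes its Milnor number. By \eqref{eq:ranks}, the summand for $\lambda=0$ has dimension at most $2$. Since $T-1$ factors through it, $\operatorname{rk}(T-1)\le2$.

Choose a loop in $C$ over which the residue has non-zero period. The vanishing circles over this loop sweep out a torus in $w^{-1}(t)$. Its class is $T$-invariant. It is non-zero, because the integral of $\Omega/dw$ over it has a non-zero limit as $t\to0$. It vanishes in $H_2(w^{-1}(\Delta_0))$, so by the local invariant cycle theorem it lies in the image of $T-1$. Therefore $\log T\neq0$ on the generalized $1$-eigenspace of $T$. This operator is skew for a non-degenerate symmetric form, so its rank is at least $2$. Hence $T$ has no other eigenvalue.
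\end{proof}

\subsection{The Galois action}\label{ss:galois}

The group $G$ permutes the extremal rays of $X_{\bar k}$. It preserves their types and the families of their targets, and the contraction of an invariant face is defined over~$k$. We take the extremal contractions from \cite{MM} and \cite[\S III.3]{Mat}. Some families need a more explicit description.

A threefold of type 3-9 or 4-2 is, over $\bar k$, a hypersurface
\begin{equation}\label{eq:uv}
u_1u_2=\Phi\, v_1v_2
\end{equation}
in the fiber square of $\PP(\mathcal O\oplus\mathcal L)$, where $\Phi\in H^0(\mathcal L^{2})$ defines a smooth curve. Here $\mathcal L=\mathcal O_{\PP^2}(2)$ for 3-9 and $\mathcal L=\mathcal O_{\PP^1\times\PP^1}(1,1)$ for 4-2. The Picard group has a basis consisting of the exceptional sections $S_i=\{v_i=0\}$ and the standard classes $h$, respectively $h_1,h_2$, from the base. The group $G$ preserves each of the sets $\{S_1,S_2\}$, $\{h\}$, $\{h_1,h_2\}$.

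Suppose $X(k)\neq\varnothing$. The \emph{quadric fibrations} of Theorem~\ref{thm:B} are the following quadric surface bundles over $\PP^1$. They have smooth total spaces birational to~$X$.
\begin{itemize}
\item For 2-18, a double cover of $\PP^1\times\PP^2$, it is the projection to $\PP^1$. For 3-4 we first contract $X$ to a threefold of type 2-18.
\item For 3-2 it is a bundle given over $\bar k$ by $q(y_0,y_1)+b(y;x)+q'(x_0,x_1)=0$. Here $q,q'$ are quadratic, $b$ is bilinear, and $q,b,q'$ have degrees $3,2,1$ in $t\in\PP^1$. The threefold $X$ is its blow-up along the bisection $y_0=y_1=0$.
\item For 4-2, when $G$ fixes $h_1$ and $h_2$, they are the maps given by $h_1$ and $h_2$, after $S_1$ and $S_2$ are contracted fiberwise.
\end{itemize}

If $\rho=2$, then $G$ is trivial outside the families 2-6, 2-12, 2-21, 2-32. It is also trivial for 3-4, 3-6, 3-11 and 3-14, which contract over $k$ to other families of rank two (see Section~\ref{s:table}). It is trivial for 3-2, whose unique conic bundle has discriminant of bidegree $(2,5)$. So if $h^{1,2}(X)>0$ and $G\ne1$, then $X$ lies in one of eight families. Their Givental polynomials are as follows, with $s=x+y+z+1$.
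\[
\begin{array}{ll}
\text{2-6:} & s^2\big(a_1/(xy)+a_2/z\big)\\
\text{3-1:} & s^2\,(a_1/x+a_2/y+a_3/z)\\
\text{2-12:} & (1+x)(1+y)(1+z)\big(a_1+a_2/(xyz)\big)\\
\text{3-3:} & s\,(a_1/x+a_2/y+bs/z)\\
\text{3-7:} & (1+z)(b+\varphi/z),\quad \varphi=(1+x)(1+y)\big(a_1+a_2/(xy)\big)\\
\text{3-9:} & (1+z)\big(a_1+a_2/z+x+y+b(1+z)/(xyz^2)\big)\\
\text{4-1:} & s\,(a_1/x+a_2/y+a_3/z+a_4)\\
\text{4-2:} & (1+z)\big(a_1+a_2/z+x+b_1/(xz)+y+b_2/(yz)\big)
\end{array}
\]
The parameters are the exponentials of the coordinates of $-D$. For \eqref{eq:uv}, the $a_i$ correspond to the $S_i$, and $b,b_i$ correspond to $h,h_i$. In this case one solves Givental's constraint $U_1+U_2=1$ by $U_1=1/(1+z)$ and applies the mutation $(x,y)\mapsto(1+z)(x,y)$. In the other cases the $a_i$ correspond to the hyperplane classes of the isomorphic factors in the usual presentation of $X_{\bar k}$ by a product of projective spaces, and $b$ to the remaining factor. Thus $D$ is invariant exactly when the parameters are constant on $G$-orbits.

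\subsection{The list of non-unipotent models}

Let $\mathcal N$ be the set of the $17$ families whose general complex member is not rational:
\[
\text{1-1},\dots,\text{1-5},\ \text{1-7},\ \text{1-11},\ \text{1-12},\ \text{1-13},\ \text{2-1},\ \text{2-2},\ \text{2-3},\ \text{2-5},\ \text{2-6},\ \text{2-8},\ \text{2-11},\ \text{3-1}.
\]

\begin{proposition}\label{prop:list}
The generic model of $X$ over $k$ fails to be unipotent exactly in the following cases.
\begin{enumerate}
\item[(N1)] The family of $X$ belongs to $\mathcal N$.
\item[(N2)] $X$ is of type \textup{2-12}, \textup{3-3} or \textup{3-9}, and $G\ne1$.
\item[(N3)] $X$ is of type \textup{4-1}, and $G$ fixes none of the four factors.
\item[(N4)] $X$ is of type \textup{4-2}, and $G$ acts non-trivially on both $\{S_1,S_2\}$ and $\{h_1,h_2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $G=1$, this is Theorem~\ref{thm:LP}. If $h^{1,2}(X)=0$, there are no reducible fibers by \eqref{eq:ranks}. It remains to go through the eight polynomials. For each of them the fiber over $0$ is reducible.

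\begin{itemize}
\item 2-6 and 3-1. Apply Lemma~\ref{lem:nonunip}(1) to the divisor $s=0$.

\item 2-12 with $a_1=a_2$. The order of vanishing at $(-1,-1,-1)$ is a valuation with $A(v)=3$ and $v(f)=4$. So Lemma~\ref{lem:nonunip}(1) applies.

\item 3-3 with $a_1=a_2$. Use the coordinates $\xi=1/x$, $s$, $z$, and put $\eta=1-\xi(s-z-1)$. Then
\[
f=s\left(\frac{bs}{z}-\frac{a_1\xi^2(s-z-1)}{\eta}\right),\qquad
\Omega=\pm\frac{d\xi\wedge ds\wedge dz}{\eta z}.
\]
The monomial valuation with weights $(1,2,0)$ has $A(v)=3$ and $v(f)=4$.

\item 3-7. The critical points outside $\{f=0\}$ are given by $x=y$, $x^3=a_2/a_1$ and $bz^2=a_1(1+x)^3$. For small $D$ there are six of them, and their values $b(1+z)^2$ are non-zero. The curve $C=\{\varphi=b\}$ is smooth of genus one, and the residue is a non-zero holomorphic form on its completion. So Lemma~\ref{lem:unip} applies. There is no other reducible fiber, since $h^{1,2}=1$.

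\item 3-9. If $a_1=a_2$, the monomial valuation in $(1+z,x,y)$ with weights $(3,1,1)$ has $A(v)=3$ and $v(f)=4$.

For general parameters there are six critical points, given by
\[
x=y=\frac{a_2-a_1z^2}{2z(z-1)},\qquad (a_1z^2-a_2)^3+8bz(z+1)(z-1)^3=0 .
\]
Their values tend to $(\sqrt{a_1}\pm\sqrt{a_2})^2$ as $b\to0$, so they are generically non-zero. On $C=\{x+y=a_2-a_1\}$ the residue is $\pm dx/(xy)$, which is not exact. So Lemma~\ref{lem:unip} applies. The valuations with weights $(1,1,0)$ and $(1,0,1)$ have $A(v)=v(f)=1$, so they are components of $w^{-1}(0)$ lying outside the torus. This gives $4=h^{1,2}+1$ components, and no other fiber is reducible.

\item 4-1. If $G$ fixes no factor, we may assume that $a_1=a_2$ and $a_3=a_4$. On $\{s=0\}$ the second factor of $f$ equals $(x+y)\big(a_1/(xy)-a_3/z\big)$. Lemma~\ref{lem:nonunip}(2) applies at a point with $y=-x$, $z=-1$, $x^2=a_1/a_3$.

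If $G$ fixes a factor, the values $(\sum\pm\sqrt{a_i})^2$ at the eight critical points $[x:y:z:1]=[\pm\sqrt{a_1}:\dots:\pm\sqrt{a_4}]$ are generically non-zero. Then $C$ is an open part of a smooth plane cubic, and the residue is its holomorphic form. We conclude by Lemma~\ref{lem:unip} and $h^{1,2}=1$.

\item 4-2. Suppose that $a_1=a_2$ and $b_1=b_2$. On $\{z=-1\}$ the second factor of $f$ equals $(x+y)\big(1-b_1/(xy)\big)$. At a node $y=-x$, $x^2=-b_1$ of this curve, the $z$-derivative of that factor is $-a_2\neq0$. So Lemma~\ref{lem:nonunip}(2) applies.

In general, the equations $f_x=f_y=0$ with $z\ne-1$ define the two curves $x=\sqrt{b_1}/\zeta$, $y=\pm\sqrt{b_2}/\zeta$, $z=\zeta^2$. On them
\[
f=(\zeta+\zeta^{-1})(a_1\zeta+2\beta+a_2\zeta^{-1}),\qquad \beta=\sqrt{b_1}\pm\sqrt{b_2}.
\]
This gives eight critical points, counted with multiplicity. Their values are non-zero and $C$ is smooth of genus one, unless $\beta^2=a_1a_2$ or $(a_1-a_2)^2+4\beta^2=0$. Outside case (N4), neither equality holds for a general invariant parameter. The residue is again holomorphic, and we conclude by Lemma~\ref{lem:unip} and $h^{1,2}=1$.\qedhere
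\end{itemize}
\end{proof}

\begin{remark}
In particular, the anticanonical models of 3-3, 3-9, 4-1 and 4-2 are not unipotent. This differs from what is indicated in \cite[\S3.1]{LP}. Theorem~\ref{thm:LP} is not affected: general parameters are treated directly in \cite{LP} for 3-3, and above for the other three families.
\end{remark}

\section{An obstruction from real deformations}\label{s:real}

Let $X$ be a smooth Fano threefold over a field $k\subset\CC$. Put $H=H_2(X_\CC,\ZZ)$ and $\Lambda=\Pic(X_{\bar k})^G$, and let $\Lambda^\perp\subset H$ be the annihilator of $\Lambda$.

Let $X'$ be a smooth real Fano threefold in the same family, and identify $H_2(X'_\CC,\ZZ)$ with $H$ along some deformation. Let $\sigma$ be the complex conjugation of $X'$, and put $\iota=-\sigma_*$. Fix a connected component $L$ of $X'(\RR)$. Gluing a disc with boundary in $L$ to its conjugate defines a homomorphism $\pi_2(X'_\CC,L)\to H$. Denote its image by $R$. It contains $(1+\iota)H$, and it contains the class of every real map $\PP^1\to X'$ that sends $\PP^1(\RR)$ to~$L$.

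\begin{theorem}\label{thm:real}
Suppose that
\begin{enumerate}
\item[(a)] $(1-\iota)H\subset\Lambda^\perp$, and the $\iota$-invariant part of $\Lambda^\perp$ equals $(1+\iota)\Lambda^\perp$;
\item[(b)] the class of every curve on $X$ defined over $k$ lies in $R$;
\item[(c)] $X'(\RR)$ is disconnected.
\end{enumerate}
Then $X$ is not $k$-rational.
\end{theorem}

Throughout this section $(M,\omega)$ is a closed simply connected symplectic $6$-manifold. A \emph{real structure} on $M$ is an involution $\sigma$ with $\sigma^*\omega=-\omega$. Given a component $L$ of $M^\sigma$, we define $\iota$ and $R$ as above. Algebraic and symplectic Gromov--Witten invariants agree \cite{Sie}.

\subsection{Invariants of blow-ups}

A \emph{marking} of $M$ consists of two pieces of data. The first is a primitive sublattice $\Lambda\subset H^2(M,\ZZ)$ with $c_1\in\Lambda$ and $[\omega]\in\Lambda_\QQ$. The second is a subspace $V^4\subset H^4(M,\QQ)=H_2(M,\QQ)$ that maps isomorphically onto $\operatorname{Hom}(\Lambda,\QQ)$. Put
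\[
V=H^0\oplus\Lambda_\QQ\oplus V^4\oplus H^6,\qquad\text{so that}\qquad H^{\rm ev}(M,\QQ)=V\oplus V^\perp .
\]
We call classes in $V$ \emph{balanced} and classes in $V^\perp$ \emph{null}. The \emph{degree} of a curve class is its image in $\operatorname{Hom}(\Lambda,\ZZ)$. We write $\langle\cdots\rangle_b$ for the genus zero descendant invariants, summed over all classes of degree~$b$.

A multilinear form is \emph{good} if it vanishes whenever one argument is null and all the others are balanced. A marking is \emph{good} if all the forms $\langle\cdots\rangle_b$ are good. Two manifolds with good markings are \emph{equivalent} if there is an isomorphism of their lattices $\Lambda$ that preserves $c_1$ and $[\omega]$, and such that the induced isomorphism of the spaces $V$ preserves all $\langle\cdots\rangle_b$.

A \emph{center of type $(r,g,d)$} is a disjoint union $Z$ of $r$ connected symplectic surfaces $Z_a$, each of genus $g$ and degree $d$, such that $[Z]\in V^4$. A \emph{center of type $(r)$} is a set of $r$ points. Let $\pi\colon\widetilde M\to M$ be the blow-up of a center, with the same small rational size $\varepsilon$ along all components. Let $E=\bigsqcup E_a$ be the exceptional divisor, and let $e_a$ be the class of a contracted line in $E_a$. We mark $\widetilde M$ by $\pi^*\Lambda\oplus\ZZ E$ and $\pi^*V^4\oplus\QQ\sum e_a$.

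\begin{proposition}\label{prop:blowup}
If the marking of $M$ is good, then so is that of $\widetilde M$. The equivalence class of $\widetilde M$ depends only on that of $M$, on the type of $Z$, and on $\varepsilon$.
\end{proposition}

The point is that the individual classes $[Z_a]$ do not matter. The proof adapts the correspondence between absolute and relative invariants of \cite{MP} and \cite[\S5]{HLR}.

\begin{proof}
Let $c\in\{2,3\}$ be the complex codimension of $Z$, and let $N$ be its normal bundle. We use the degeneration formula \cite{LR} for the two symplectic cuts
\[
M\rightsquigarrow\widetilde M\cup_E\PP_Z(N\oplus\mathcal O),\qquad
\widetilde M\rightsquigarrow\widetilde M\cup_E\PP_E(\mathcal O(-1)\oplus\mathcal O).
\]
In genus zero it expresses an absolute invariant as a sum over bipartite trees, whose legs are the insertions. \emph{Main} vertices carry relative invariants of $(\widetilde M,E)$, summed over classes of a given degree. \emph{Local} vertices carry relative invariants of the projective bundle, summed over its $r$ components. An edge carries a contact order and the diagonal class of~$E$.

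\emph{Step 1: trees of good forms.} If $c=2$, then $\deg N|_{Z_a}=d(c_1)+2g-2$. So in both cases the $r$ components of each local piece are deformation equivalent to a single model that depends only on the type. In particular
\[
H^{\rm ev}(E)=H^{\rm ev}(E_1)\otimes\QQ^r,\qquad H^{\rm ev}(Z)=H^{\rm ev}(Z_1)\otimes\QQ^r .
\]
Call an element of these spaces balanced if its $r$ components are equal, and null if their sum is zero. Restriction from $M$ to $Z$ and push-forward from $Z$ to $M$ preserve both properties, because the $Z_a$ have equal degrees and $[Z]\in V^4$. The form at a local vertex is a sum of $r$ identical forms. So it is good, and it is determined by the type. The contribution of a local vertex to the degree does not depend on~$a$.

If the forms at all vertices of a tree are good, then so is their contraction, and its balanced values are computed using only balanced classes on the edges. To see this, split each diagonal into its odd, balanced and null parts. A non-empty set of odd edges meets some vertex exactly once, and that vertex vanishes by parity. A non-empty set of null edges and legs, containing at most one leg, also meets some vertex exactly once, and that vertex vanishes by goodness.

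\emph{Step 2: relative invariants.} Consider a main vertex with $m$ descendant insertions pulled back from $M$ and with $l$ relative insertions. Let $\alpha=\omega(\pi_*\beta)$, where $\beta$ is its curve class. We claim that its form is good, and that its balanced values are determined by the data in the statement.

Choose almost complex structures for which $\pi$ is holomorphic. Then only $\alpha\geq0$ occurs, and $\alpha$ lies in a discrete set. If $\alpha=0$, then $\beta$ is a non-negative combination of the $e_a$. Since $E\cdot\beta\ge0$, we get $\beta=0$ and $l=0$, and the claim is clear. For $\alpha>0$ we use lexicographic induction on $(\alpha,m,l)$.

Take the invariant of $M$ with the given $m$ insertions and with $l$ further insertions $\tau_j(\delta)$, where $\delta\in H^{\rm ev}(Z)$ is pushed forward to $M$. As a form in these arguments it is good and determined. Apply the first degeneration, placing the last $l$ insertions on the zero section of the local piece. Trees in which all main vertices have area less than $\alpha$ are covered by induction and Step~1.

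Any other tree has a single main vertex, and each of its local vertices has a fiber class and one edge. If that edge has contact order $\mu$ and the local vertex has no legs, then its virtual dimension is $c\mu+1>\dim_\CC E$, so it contributes zero. Hence induction applies to all these trees except those in which the $m$ pulled-back insertions lie on the main vertex and there are $l$ local vertices with one leg each.

The sum of these remaining terms is our relative invariant, with each relative insertion equal to $\Theta(\tau_j(\delta))$ for a certain linear map
\[
\Theta\colon\bigoplus_{j\ge0}H^{\rm ev}(Z)\longrightarrow\bigoplus_{\mu\ge1}H^{\rm ev}(E).
\]
This map acts in the same way on all $r$ components and depends only on the type. Write $j=c(\mu-1)+t$ with $0\le t<c$, and let $\xi=c_1(\mathcal O_E(1))$. By a dimension count, $\Theta(\tau_j(\delta))$ is a multiple of $\delta\xi^t$ with contact order $\mu$, up to terms of higher degree along $Z$. The coefficient is, up to a non-zero factor, a two-point relative invariant of $(\PP^c,\PP^{c-1})$. It is computed in \cite[\S7]{HLR} and is non-zero. So $\Theta$ is invertible, and the claim follows.

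\emph{Step 3.} The balanced classes on $\widetilde M$ are spanned by $\pi^*V$, $E$ and $\sum e_a$. The null classes are spanned by $\pi^*V^\perp$, $E_a-E_{a'}$ and $e_a-e_{a'}$. Apply the second degeneration, placing the classes supported on $E$ on the local piece. The proposition follows from Steps 1 and~2.
\end{proof}

\subsection{Real symplectic surfaces and parity}

The next lemma is an instance of Gromov's $h$-principle \cite[\S3.4.2]{Gro}. We include a proof by Nash twisting.

\begin{lemma}\label{lem:surfaces}
Let $\sigma$ be a real structure on $M$, and let $g\geq0$. Let $x_1,\dots,x_n\in H_2(M,\ZZ)$ and, optionally, $x_0\in R$ be classes of positive area. Then there are connected embedded symplectic surfaces $Z_i$ of genus $g$ in the classes $x_i$ such that $Z_0$ is $\sigma$-invariant and meets $L$, and $Z_0,Z_1,\sigma Z_1,\dots,Z_n,\sigma Z_n$ are disjoint.
\end{lemma}

\begin{proof}
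Let $\psi\colon\Sigma\to M$ be a smooth map from a compact surface, and let $\theta$ be a $1$-form supported in the interior of $\Sigma$. We first show that $\psi^*\omega+d\theta$ is a uniform limit of forms $\psi'^*\omega$, where $\psi'$ is $C^0$-close to $\psi$ and agrees with it near $\partial\Sigma$.

By a partition of unity, $\theta$ is a finite sum of forms $a^2dx$, each supported in a square with coordinates $x,y$ that is mapped into a Darboux chart. We treat one summand at a time. After a $C^1$-small perturbation, $\psi_y\ne0$ on the square. Choose a field of symplectic planes that is $\omega$-orthogonal to $\psi_y$. Choose a frame $v_1,v_2$ of it with $\omega(v_1,v_2)=2$, such that the $y$-derivatives of $v_1,v_2$ are $\omega$-orthogonal to the plane. This is done by parallel transport in $y$. Put
\[
\psi'=\psi+\nu^{-1/2}a\,\big(v_1\cos\nu x+v_2\sin\nu x\big).
\]
Then $\omega(\psi'_x,\psi'_y)=\omega(\psi_x,\psi_y)-2aa_y+O(\nu^{-1/2})$, which proves the assertion as $\nu\to\infty$.

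For $i\geq1$, represent $x_i$ by a map $\psi$ from a closed surface of genus $g$. Since its area is positive, we can choose $\theta$ with $\psi^*\omega+d\theta>0$. Then $\psi'$ is a symplectic immersion.

The class $x_0$ is the double of a disc with boundary in $L$. Cut $g$ holes in the disc and send their boundaries to small contractible loops in $L$. We may assume that the $g+1$ boundary loops $\gamma$ are embedded and disjoint. A neighbourhood of $L$ is modeled on $T^*L$, with $\sigma=-1$ on the fibers. Using a metric on $L$, we obtain invariant symplectic annuli $T^*\gamma\subset T^*L$. Arrange that near each boundary circle $\psi$ is the inclusion of that half of $T^*\gamma$ which induces the given orientation of $\gamma$. The total area is $\omega(x_0)/2>0$, so we can again make $\psi$ a symplectic immersion without changing it near the boundary. Now double it.

Finally, general position gives embeddedness and disjointness, since $2+2<6$ and $2+3<6$.
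\end{proof}

For real surfaces an analogue of the next lemma is well known; compare \cite{BP}.

\begin{lemma}\label{lem:parity}
Let $M$ be marked, and let $\sigma$ be a real structure such that $\iota$ preserves degrees. If $M^\sigma$ is disconnected, then $\langle\pt,\pt\rangle_b$ is an even integer for every $b$.
\end{lemma}

\begin{proof}
We may assume that $b(c_1)=4$. Choose points $p,q$ in different components of $M^\sigma$, and a generic tame $J$ with $\sigma^*J=-J$. We use the standard transversality for collections of distinct, pairwise non-conjugate simple spheres \cite{MS,We}.

Simple spheres with non-invariant image form manifolds of real dimension $2c_1$, and passing through $p$ or $q$ imposes $4$ conditions. Real simple spheres form manifolds of dimension $c_1$. For them, passing through $p$ or $q$ imposes $2$ conditions at a real point of the source and $4$ at a non-real one. So every sphere has $c_1\ge0$, a sphere through one of the points has $c_1\ge2$, and a sphere through both has $c_1\geq4$. In the cases of equality these spheres are isolated.

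Consider a stable map of degree $b$ through $p$ and $q$, and let $C$ be a component of its image containing $p$. There are two possibilities. Either $q\in C$ and $c_1(C)=4$, or $q$ lies on another component $C'$ and $c_1(C)=c_1(C')=2$. In both cases these components are covered once, and all remaining ones have $c_1=0$. So all components are isolated, and no other component is conjugate to $C$. By transversality $C$ meets none of them, as $2+2<6$ and $1+1<3$. Hence the stable map is the simple sphere~$C$.

If $C$ were real, it would pass through $p$ and $q$ at real points of the source, and its real circle would join them inside $M^\sigma$. So the invariant is a signed count of finitely many regular non-real spheres, on which $\sigma$ acts freely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

Suppose that $X$ is $k$-rational. By Hironaka's theorem there are blow-ups $X_n\to\dots\to X_0=X$ with smooth $k$-irreducible centers and a birational morphism $X_n\to\PP^3$ over $k$. Mark each $X_i$ by its Galois-invariant classes. On $X_0$ take $[\omega]=c_1$, and choose the sizes of the successive blow-ups sufficiently small. The marking of $X_0$ is good by Galois invariance of Gromov--Witten invariants. Each blow-up has a center in the above sense, since the geometric components of its center are conjugate.

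Let $b$ be the degree of the preimage in $X_n$ of a general line. A stable map of degree $b$ through two general points projects onto the line through their images. It has no further components, since the lattice of the marking contains an ample class. The normal bundle of the line is $\mathcal O(1)^{\oplus2}$. Hence
\begin{equation}\label{eq:one}
\langle\pt,\pt\rangle_b^{X_n}=1 .
\end{equation}

We construct marked manifolds $M_i$ equivalent to $X_i$, with real structures and distinguished components $L$. They will satisfy (a), (c), and the following form of (b): for each curve on $X_i$ defined over $k$, the element of $V^4(M_i)$ of the same degree lies in~$R$. We start with $M_0=X'_\CC$.

Suppose that $M_i$ is constructed. If the next center consists of $r$ points, we blow up $\lfloor r/2\rfloor$ conjugate pairs in $M_i$, and also a point of $L$ if $r$ is odd.

Suppose that the next center has type $(r,g,d)$. Let $z\in V^4(M_i)\cap R$ be the class of degree $rd$. Since the lattice of the marking is primitive, there is $x\in H_2(M_i,\ZZ)$ of degree $d$.
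\begin{itemize}
\item If $r=2m+1$, put $x_1=\dots=x_m=x$ and $x_0=z-m(x+\iota x)\in R$.
\item If $r=2m$, then $z-m(x+\iota x)$ is invariant and has degree zero. By (a) it equals $\kappa+\iota\kappa$ with $\kappa$ of degree zero. Put $x_1=x+\kappa$ and $x_2=\dots=x_m=x$.
\end{itemize}
All these classes have degree $d$, hence positive area. Lemma~\ref{lem:surfaces} gives a $\sigma$-invariant center of type $(r,g,d)$ with total class $z$.

Let $M_{i+1}$ be the blow-up of the chosen center. It is equivalent to $X_{i+1}$ by Proposition~\ref{prop:blowup}. Performing the blow-up in an invariant tubular neighbourhood, we get a real structure on $M_{i+1}$. Its real locus is a real blow-up of that of $M_i$, so (c) persists.

The involution $\iota$ permutes the classes $e_a$ and fixes at most one of them. An invariant vector in $\bigoplus\ZZ e_a$ with coordinate sum zero has an even coordinate at the fixed index. It is therefore of the form $y+\iota y$, where $y$ has coordinate sum zero. So (a) persists.

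Discs can be moved off the center, so the new group $R$ contains the pull-back of the old one. It also contains $\sum e_a$, because a fixed $e_a$ is represented by a real line over a point of $L$. The class of a $k$-curve on $X_{i+1}$ is the pull-back of the class of a $k$-cycle on $X_i$ plus an integer multiple of $\sum e_a$. So (b) persists.

Thus $M_n$ exists, and Lemma~\ref{lem:parity} contradicts \eqref{eq:one}.\qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:proof}

A $k$-rational variety has a $k$-point, so in the first two subsections we assume that $X(k)\ne\varnothing$. The existence of a $k$-point is a birational invariant of smooth projective varieties. We use the following known results for varieties with a $k$-point.
\begin{itemize}
\item Threefolds of types 1-6, 1-10, 1-15, 1-16, 1-17 are $k$-rational. Those of types 1-8, 1-9, 1-14 are $k$-rational if and only if condition (1) of Theorem~\ref{thm:B} holds. The Hilbert schemes in that condition are torsors under abelian varieties \cite{KP1}.
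\item Forms of products of projective spaces are $k$-rational. If $\Pic(X)\cong\ZZ$, then types 2-21, 2-32, 3-13 are $k$-rational, and type 2-12 is not \cite{KP2}.
\item A del Pezzo surface of degree at least $5$ is $k$-rational. A minimal del Pezzo surface has Picard rank one or is a conic bundle of Picard rank two \cite{Isk}.
\item If $\Phi$ defines a smooth plane quartic and $\delta\in k$ is not a square, then the conic bundle $u^2-\delta v^2=\Phi t^2$ over $\PP^2$ is not $k$-rational \cite[Proposition~3.4]{BW1}.
\end{itemize}
Together with Proposition~\ref{prop:list}, the first item proves Theorem~\ref{thm:B} for the families in (1) and~(2).

\subsection{The rational cases}

\begin{lemma}\label{lem:rational}
If $X$ satisfies the conditions of Theorem~\ref{thm:B}, then it is $k$-rational.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:list}, we are not in any of the cases (N1)--(N4). A quadric bundle over $\PP^1$ with a section is rational, which settles the cases (3) and (4). The products in (5) are rational, and so are those of types 2-34, 3-27, 5-3, 6-1.

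Types 2-24, 2-35, 2-36, 3-17, 3-25, 3-31 have a unique structure of $\PP^1$-bundle over $\PP^2$ or $\PP^1\times\PP^1$. It descends to a smooth conic bundle over a $k$-rational surface. Its Brauer class is constant, and it vanishes because $X(k)\neq\varnothing$. So $X$ is rational.

For types 2-21, 2-32, 3-13, either $\Pic(X)\cong\ZZ$ or $G$ fixes an extremal ray. In the second case $X$ is, respectively, a blow-up of a quadric, a smooth conic bundle over $\PP^2$, or a blow-up of a threefold of type 2-32.

Outside (N2)--(N4), types 2-12, 3-3, 3-9, 4-1, 4-2 contract over $k$ to types 1-17, 2-34, 2-36, 3-27, 3-31, respectively. Every remaining family is reduced to the preceding ones by the table in Section~\ref{s:table}.
\end{proof}

\subsection{The non-rational cases}

\begin{lemma}\label{lem:irrational}
If $X$ falls under one of \textup{(N1)--(N4)}, or violates one of the conditions \textup{(3)--(5)} of Theorem~\ref{thm:B}, then it is not $k$-rational.
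\end{lemma}

\begin{proof}
A birational map to $\PP^3$ would be defined over a finitely generated subfield, which we can choose to give the same group $G$. So we may assume that $k\subset\CC$. We also recall Springer's theorem: if a quadric bundle over $\PP^1_k$ has no section, then every $k$-curve on it has even degree over~$\PP^1$.

\begin{itemize}
\item (N1). Outside 1-3 and 1-5, all smooth members are classically known to be irrational over $\CC$; see \cite[\S12]{IP} and \cite{AB,Gri,Voi}. For 1-3 and 1-5 the group $H$ is generated by the class of a line. So by Theorem~\ref{thm:real} it suffices to find $X'$ with a real line and disconnected real locus.

Take a smooth real fourfold $W$ and a plane $\Pi$ such that $\Pi\cap W(\RR)$ consists of a line $\ell$ and a point $p\notin\ell$. For 1-3, let $W$ be a general cubic with plane section $z(x^2+y^2)=0$. For 1-5, let $W$ be a general codimension two linear section of $\operatorname{Gr}(2,5)$ by a subspace containing $\Pi=\langle e_{12},e_{13},e_{45}\rangle$. Let $l_i$ be real linear equations of $\Pi$, and let $q$ be a general real quadratic form vanishing on $\ell$ with $q(p)>0$. Put $X'=W\cap\{\sum l_i^2=\varepsilon q\}$. For small $\varepsilon>0$ it is smooth and contains $\ell$. Its real locus lies in two disjoint neighbourhoods of $\ell(\RR)$ and $p$, and it meets both.

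\item (N2). Type 2-12 is covered by \cite{KP2}, and we argue as in that paper for 3-3 and 3-9. Let $k(\sqrt\delta)$ be the splitting field of the Picard group. The threefold $X$ is a conic bundle over $\PP^2$ with smooth quartic discriminant $\{\Phi=0\}$. Its discriminant double cover is the constant one given by $\sqrt\delta$. So its Brauer class differs from $(\delta,\Phi)$ by a constant class. That class is split by $k(\sqrt\delta)$, over which $X$ has a rational section, so it equals $(\delta,c)$ for some $c\in k^*$. Thus $X$ is birational to $u^2-\delta v^2=c\,\Phi t^2$, which is not rational.

\item (N3). Number the factors so that each of the pairs $\{1,2\}$ and $\{3,4\}$ lies in a $G$-orbit. In the product of the real quadrics $x_0^2=x_1^2+x_2^2+x_3^2$ and $y_0^2=y_1^2+y_2^2+y_3^2$, let $X'$ be a small general real perturbation of the divisor $2x_1y_1=x_0y_0$. The sign of $x_1/x_0$ disconnects its real locus. The involution $\iota$ acts on $H=\ZZ^4$ as $(12)(34)$. Every $G$-invariant class lies in $(1+\iota)H$. The $\iota$-invariant part of $\Lambda^\perp$ is zero, or it is generated by $(1+\iota)(1,0,-1,0)$ when $G$ is transitive. So Theorem~\ref{thm:real} applies.

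\item (N4), and failure of (4). Let $Q$ be a smooth real quadric surface with real points. Take its rulings to be conjugate in case (N4), and real otherwise. Let $\{l_1=l_2=0\}$ be a line meeting $Q$ in two real points. Put $\Phi=\varepsilon q-l_1^2-l_2^2$, where $q$ is general and positive definite and $\varepsilon>0$ is small. Let $X'$ be the threefold \eqref{eq:uv} over $Q$, with the real structure that interchanges $(u_1,v_1)$ and $(u_2,v_2)$. Its real locus maps onto $\{\Phi\ge0\}$, which is a union of two disjoint discs.

Write classes in $H$ by their degrees on $h_1,h_2,S_1,S_2$. In both cases $\iota$ preserves degrees and equals $-1$ on $\Lambda^\perp$. Curves over $k$ have classes $(m,m,n,n)$ in case (N4), and $(2m_1,2m_2,n,n)$ in the other case. These lie in $(1+\iota)H$, so Theorem~\ref{thm:real} applies.

\item Failure of (3) for 2-18, and hence for 3-4. Let $X'$ be
\[
u^2+(t-1)(t-2)x_0^2+(t-3)(t-5)x_1^2+(t-4)(t-6)x_2^2=0 .
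\]
Its real locus maps onto $[1,2]\sqcup[3,6]$. Let $L$ be the component over $[3,6]$. The fibers over $(4,5)$ contain real lines, so $R$ contains all classes of even degree over $\PP^1$. Here $\iota=1$ and $\Lambda^\perp=0$, and Theorem~\ref{thm:real} applies.

\item Failure of (3) for 3-2. Let $X'$ be the blow-up of
\[
(t-1)(t-2)(t-3)y_0^2+(t-4)(t^2+1)y_1^2+(t-5)x_0^2+(t-6)x_1^2=0
\]
along $y_0=y_1=0$. Again the real locus maps onto $[1,2]\sqcup[3,6]$, and we take the component $L$ over $[3,6]$. There are real lines in the fibers over $(4,5)$ and real exceptional curves over $(5,6)$. These two classes generate all classes of degree zero over $\PP^1$. We conclude as for 2-18.

\item Failure of (5). We may replace $X$ by $\PP^1\times S$, where $S$ is a minimal del Pezzo surface of degree $d\le4$. The invariant sublattice $\Lambda_S\subset\Pic(S_{\bar k})$ is $\ZZ K_S$ or $\ZZ K_S\oplus\ZZ\phi$, where $\phi$ is the class of a conic. Its orthogonal complement $\Lambda^\perp$ is a root lattice of type $D_4,\dots,D_7$, $E_6$, $E_7$ or $E_8$. Let $w_0$ be the longest element of its Weyl group. Then $-w_0$ permutes the simple roots, so (a) holds if $\iota=w_0$.

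The $(-1)$-eigenlattice of $w_0$ has type $D_4$, $D_6$, $E_7$ or $E_8$. These involutions are realized, respectively, by the minimal real del Pezzo surfaces of degrees $4,2,2,1$ with real loci
\[
2S^2,\qquad 3S^2,\qquad 4S^2,\qquad \RR\PP^2\sqcup4S^2,
\]
or by the blow-up of one of the first two at a general real point \cite{Wa}. Choose such a surface $S'$ of degree $d$, and put $X'=\PP^1\times S'$. The monodromy group of del Pezzo surfaces is the whole Weyl group, so we can arrange that $\iota=w_0$.

It remains to check (b). The class of $\PP^1\times\{\pt\}$ lies in $R$. Suppose that $z\in\Lambda_S$ satisfies $z\cdot\Lambda_S\subset2\ZZ$. By unimodularity there is $y$ with $z-y-\iota y\in\Lambda^\perp$, so $z\in(1+\iota)H$ by (a). This covers $\phi$, and it covers $K_S$ when $d$ is even. For odd $d$, the class $-K_{S'}$ is represented by a real map from $\PP^1$, and we choose $L$ accordingly. Indeed, for $d=3$ take a general real tangent plane section. For $d=1$, the anticanonical pencil has a critical point on a spherical component of $S'(\RR)$ that does not contain the base point. The corresponding real member is singular, and the base point is a smooth real point of it.\qedhere
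\end{itemize}
\end{proof}

\subsection{Conclusion}

Theorem~\ref{thm:B} follows from Proposition~\ref{prop:list} and Lemmas~\ref{lem:rational} and~\ref{lem:irrational}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A regular extension does not change $G$. So if $X$ is rational over such an extension, then the model is unipotent by Theorem~\ref{thm:B}. This implication holds in all $105$ families.

For the converse, recall that a geometrically integral variety acquires a point over its function field, which is a regular extension. In this way we arrange that $X(k)\ne\varnothing$ and that (1) and (2) hold.

Now consider a quadric fibration as in (3) or (4). Its discriminant double cover $B\to\PP^1$ is a smooth geometrically connected curve. The lines in the fibers form a smooth conic bundle over $B$, and the fibration has a section as soon as the class of this bundle in $\operatorname{Br}(B)$ vanishes. After a regular extension $B$ has a point, and then $\operatorname{Br}(B)=\operatorname{Br}(k)\oplus H^1(k,\operatorname{Jac}B)$. The two components of the class are killed by the function fields of a Severi--Brauer variety and of a torsor under $\operatorname{Jac}B$. Theorem~\ref{thm:B} applies over the resulting regular extension.
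\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Let $U$ be a faithful representation of $\Gamma$, and let $k=\CC(U)^\Gamma$. Twist $X$ by the Galois extension $\CC(U)/k$. For the twist, $G$ is the image of $\Gamma$ in $\operatorname{Aut}\Pic(X)$. The twist is birational to a Severi--Brauer variety, so it is rational over a regular extension of $k$. Apply the first implication above.
\end{proof}

\section{The table}\label{s:table}

The table lists birational contractions that are defined over $k$ for every form of the given family. It is extracted from the lists of extremal rays in \cite{MM} and \cite[\S III.3]{Mat}. For an entry without brackets, $X_{\bar k}$ has exactly one extremal contraction to a member of the target family. For an entry with brackets, we contract the face spanned by all extremal rays whose targets lie in the bracketed family.

\begin{center}
\begin{tabular}{|c|l|}
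\hline
Target & Families\\
\hline
1-15 & 2-14, 2-20\\
1-16 & 2-7, 2-13, 2-23, 2-26, 2-29, 2-31, 3-10 [2-29], 3-19 [2-30]\\
1-17 & 2-4, 2-9, 2-15, 2-17, 2-19, 2-22, 2-25, 2-27, 2-28, 2-30, 2-33\\
2-29 & 5-1 [4-4]\\
2-32 & 3-7, 3-16, 3-20, 3-24, 4-7 [3-24]\\
2-33 & 3-6, 3-18, 3-30, 4-12 [3-30]\\
2-34 & 3-5, 3-8, 3-11, 3-12, 3-15, 3-21, 3-22, 3-26, 3-28\\
2-35 & 3-14, 3-23, 3-29\\
3-19 & 4-4\\
3-21 & 4-5\\
3-25 & 4-9\\
3-27 & 4-3, 4-6, 4-8, 4-10, 4-13\\
3-28 & 4-11\\
4-12 & 5-2\\
\hline
\end{tabular}
\end{center}

\end{document}
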